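\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Variation of the total conformal Codazzi $Q$-curvature]
{{\bf A short proof of the variation formulas for the total conformal Codazzi $Q$-curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\d{\delta}
\newcommand\e{\epsilon}
\renewcommand\r{\rho}
\newcommand\br{\boldsymbol{\rho}}
\newcommand\pa{\partial}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\vol}{\mathit{vol}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
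\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Marugame expressed the first and second variations of the total $Q$-curvature of a strictly convex hypersurface in a locally flat projective manifold in terms of the obstruction density and a GJMS operator. We derive both formulas from one transport identity on the ambient space, without the Blaschke metric. The argument determines the constants, gives the second variation for arbitrary deformations, and removes the strictness assumption on the defining density.
\end{abstract}
\maketitle

\section{Introduction}
In several geometries, the gradient of the total $Q$-curvature is the obstruction to solving a nonlinear equation smoothly up to the boundary. This holds for conformal manifolds (\cite{GH}), for hypersurfaces in them (\cite{G}, \cite{GW}) and, with the $Q$-prime curvature in place of $Q$, for boundaries of strictly pseudoconvex domains (\cite{HMM}). Marugame \cite{M2} established the counterpart in projective geometry. The purpose of this article is to give a simpler proof of his result.

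Let $N$ be an oriented locally flat projective manifold, and let $\Omega\subset N$ be a relatively compact domain whose boundary $M$ is strictly convex and of even dimension $n=2m\ge2$. The geometric structure induced on $M$ is called a {\it conformal Codazzi structure} (\cite{M1}). A defining density $\br\in\calE(2)$ of $\Omega$, negative inside, is a {\it Fefferman defining density} if
\begin{equation}\label{MA}
\calJ[\br]:=\det(D_ID_J\br)=-1+\calO\br^{m+1},
\end{equation}
where $D_I$ is the projective $D$-operator and $\calO\in\calE(-n-2)$ is smooth. One calls $\calO$ the {\it obstruction density}, and says that $\br$ is {\it strict} if $\wt\Delta\calO=O(\br)$. Here $\wt\Delta$ is the Laplacian of the {\it ambient metric} $\wt g_{IJ}=D_ID_J\br$. The total $Q$-curvature and the GJMS operator of order $n+4$ are
\begin{equation}\label{QP}
\ol Q=-\int_M\wt\Delta^m\log\tau,\qquad P_{m+2}f=\wt\Delta^{m+2}\wt f\,\big|_M,
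\end{equation}
where $\tau$ is a projective scale and $\wt f\in\calE(2)$ extends $f\in\calE[2]$. The result in question is the following.

\begin{thm}[{\cite[Theorems 4.1 and 4.6]{M2}}]\label{main}
There are nonzero constants $k_n$, $k_n'$, depending only on $n$, with the following properties.

{\rm (i)} For a smooth family $\{\Omega_t\}$ of strictly convex domains with $\Omega_0=\Omega$, and a smooth family $\br_t$ of Fefferman defining densities,
$$
\frac{d}{dt}\Big|_{t=0}\ol Q_t=k_n\int_M\calO\dot\br.
$$

{\rm (ii)} Let $\br$ be strict, and let $\wt f\in\calE(2)$ be an extension of $f\in\calE[2]$ with $\wt\Delta\wt f=O(\br)$. If $\Omega_t$ is obtained from $\Omega$ by the flow of the ambient gradient of $\wt f$, then
$$
\frac{d^2}{dt^2}\Big|_{t=0}\ol Q_t=k_n'\int_MfP_{m+2}f.
$$
\end{thm}

The proof in \cite{M2} passes through the interior of $\Omega$. It compares $\wt\Delta$ with the Laplacian of the Blaschke metric, solves a Dirichlet problem with logarithmic terms in order to identify $\ol Q$ with a coefficient in the volume expansion, and differentiates that coefficient by Riesz renormalization. For (ii), it also follows the affine normal and the affine volume form along the flow.

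Our proof needs none of these steps, and rests on two observations. First, the divergence theorem shows that $\ol Q$ is a multiple of $\int\d^{(m)}(\br)\,\vol_{\wt g}$, where $\d$ is the Dirac distribution. Second, the vector field $Z=\pa_t-\frac12\grad\dot\br$ annihilates $\br$, and the linearized Monge--Amp\`ere equation takes the exact form
$$
\wt\Delta\dot\br=-Z\log(-\calJ).
$$
Hence one can differentiate along $Z$ without touching the delta function. Doing so once gives (i), and doing so again gives (ii), with
\begin{equation}\label{const}
k_n=-2^{m-2}(m-1)!\,(m+1)!,\qquad k_n'=-\frac{2}{n(n+2)}
\end{equation}
(Theorems \ref{first} and \ref{second}). We obtain the second variation for every deformation along the way (Theorem \ref{general}). Strictness turns out to be unnecessary, both in (ii) and for $P_{m+2}$ to be well defined (Corollary \ref{indep}).

Both observations have precedents. Gover and Waldron \cite{GW} wrote the volume anomaly of a conformally compact manifold as the integral of a derivative of a delta function, converted it into a total $Q$-curvature by means of the Laplace--Robin operator, and used this to reprove the variation formula of Graham \cite{G}. Proposition \ref{Q-delta} is an ambient version of their idea. The field $Z$ is the real analogue of the generator of the Hamiltonian flow of Hirachi, Marugame and Matsumoto \cite[\S4]{HMM}, a device in the spirit of Moser \cite{Mo}, and Theorem \ref{general} has the same shape as their second variation formula. What we add is the combination of the two in Lemma \ref{transport}. The standard facts going back to \cite{Fe} and \cite{GJMS} are reproved in a few lines, so the proof takes only definitions from \cite{M1} and \cite{M2}.
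\medskip

The plan is as follows. In \S2, we set up integration on the ambient space and construct Fefferman defining densities. In \S3, we put $P_{m+2}$ and $\ol Q$ into the form we need. In \S4, we prove the transport identity and the variation formulas.
\medskip

\noindent{\it Notations.} Repeated indices are summed, with $0\le I,J,K\le n+1$ and $1\le i,j\le n+1$. We work near $M$ and with small $|t|$. The symbol $O(\br^k)$ stands for $\br^k$ times a smooth density, and a dot for $\pa/\pa t$. The operations $\langle\cdot,\cdot\rangle$, $\grad$, $\dv$ and $\wt\Delta=-\dv\grad$ refer to $\wt g$.

\section{Preliminaries}
\subsection{The ambient space}
We use the homogeneous description of projective densities; see \cite{BEG}. Put $\calE(w)=(\wedge^{n+1}T^\ast N)^{-w/(n+2)}$, and let $\wt N$ be the $\R_+$-bundle of positive elements of $\calE(-1)$. Sections of $\calE(w)$ are the functions $u$ on $\wt N$ with $Tu=wu$, where $T$ generates the dilations. A {\it projective scale} is a positive $\tau\in\calE(1)$. It is a fiber coordinate of $\wt N$, and it determines a volume form $\nu=\tau^{-(n+2)}$ on $N$ and a connection $\nabla$ in the projective class with $\nabla\nu=0$. The volume form $\Psi=\tau^{n+1}d\tau\wedge\nu$ on $\wt N$ does not depend on $\tau$. Local flatness means that $\wt N$ is covered by coordinate systems $(x^I)$ in which
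$$
T=x^I\pa_I,\qquad D_I=\pa_I,\qquad \Psi=dx^0\wedge\cdots\wedge dx^{n+1}.
$$

Dilation invariant forms descend to the quotient $\wh N=\wt N/e^{\Z}$, which $\log\tau$ identifies with $(\R/\Z)\times N$. An integral written without a domain is taken over $\wh N$; thus
$$
\int d\log\tau\wedge\omega=\int_N\omega
$$
for a top form $\omega$ on $N$. Our integrands will have distribution coefficients and compact support in $\wh N$, so Stokes' theorem holds without boundary terms.

\subsection{Defining densities of strictly convex domains}
Let $\br=\tau^2\r$ be any defining density of $\Omega$, and put $\wt g_{IJ}=\pa_I\pa_J\br$. In the scale $\tau$ this reads
\begin{equation}\label{g-scale}
\wt g_{IJ}=\begin{pmatrix}2\br&\nabla_j\br\\ \nabla_i\br&\nabla_i\nabla_j\br+2\br\,\mathsf{P}_{ij}\end{pmatrix},
\end{equation}
with $\mathsf{P}_{ij}$ the projective Schouten tensor. By their definition, the outward affine normal $\xi$ and the affine metric $h$ satisfy $\nabla_i\nabla_j\r=(\xi\r)h_{ij}$ and $\xi\lrcorner\,\nu=\vol_h$ on $TM$. One writes $\calE[w]=\calE(w)|_M$, and $\int_MF$ means $\int_M\tau^nF\,\vol_h$ for $F\in\calE[-n]$. Using $\xi$ and an $h$-orthonormal frame of $TM$, we find at the points over $M$ with $\tau=1$ that
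$$
\wt g_{IJ}=\begin{pmatrix}0&c&0\\ c&\ast&\ast\\ 0&\ast&cI_n\end{pmatrix},\qquad \calJ[\br]=-c^{\,n+2},\qquad c=\xi\r>0.
$$
Hence $\wt g$ is nondegenerate near $M$. We set
$$
\ell=\ell[\br]:=\log(-\calJ[\br])\in\calE(0),\qquad \vol:=\vol_{\wt g}=e^{\ell/2}\Psi.
$$

Since $d\br\neq0$, the distributions $\d^{(k)}(\br)$ are defined and obey the chain rule, also with respect to parameters (\cite[\S6.1]{H}). They are homogeneous of degree $-2k-2$ and satisfy $\br^k\d^{(k)}(\br)=(-1)^kk!\,\d(\br)$. If $\ell=0$ on $M$, then $\xi\r=1$, so $\d(\r)\nu$ is the measure $\vol_h$ on $M$. In that case
\begin{equation}\label{residue}
\int F\br^k\d^{(k)}(\br)\,\vol=(-1)^kk!\int_MF\qquad\text{for }F\in\calE(-n).
\end{equation}

Euler's identity $T^I\pa_I\pa_J\br=\pa_J\br$ says that
\begin{equation}\label{Euler}
\grad\br=T.
\end{equation}
The Christoffel symbols of the first kind are $\frac12\pa_I\pa_J\pa_K\br$, with trace $\frac12\pa_K\ell$. Therefore
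$$
\wt\Delta u=-\wt g^{IJ}\pa_I\pa_Ju+\tfrac12\langle d\ell,du\rangle.
$$
This has two consequences. First, $\wt\Delta\br=-(n+2)$ because $T\ell=0$, and then \eqref{Euler} and the Leibniz rule give
\begin{equation}\label{comm}
\wt\Delta(\br^k\phi)=\br^k\wt\Delta\phi-k(2w+2k+n)\br^{k-1}\phi\qquad\text{for }\phi\in\calE(w).
\end{equation}
Second, any smooth family of defining densities satisfies $\dot\ell=\wt g^{IJ}\pa_I\pa_J\dot\br$, that is,
\begin{equation}\label{lin}
\wt\Delta\dot\br=-\dot\ell+\tfrac12\langle d\ell,d\dot\br\rangle.
\end{equation}

These two identities already give the approximate solution of \cite{M1}, which is modeled on that of Fefferman \cite{Fe}.

\begin{prop}\label{Feff}
{\rm (i)} If $\br$ is a Fefferman defining density of $\Omega$, then the others are exactly $e^{\phi\br^{m+1}}\br$ with $\phi\in\calE(-n-2)$. They all have the same $\calO|_M$.

{\rm (ii)} A smooth family $\{\Omega_t\}$ of strictly convex domains admits a smooth family $\br_t$ of Fefferman defining densities, and $\br_0$ may be any prescribed one.
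\end{prop}
\begin{proof}
Let $\br$ be any defining density, $k\ge0$ and $\phi\in\calE(-2k)$. The family $\br_s=e^{s\phi\br^k}\br$ satisfies $\pa_s\br_s=\phi_s\br_s^{k+1}$, where $\phi_s\in\calE(-2k)$ and $\phi_s\br_s^k=\phi\br^k$. By \eqref{lin}, \eqref{comm} and $\langle d\ell,d\br_s\rangle=T\ell=0$, we have $\pa_s\ell=(k+1)(n+2-2k)\phi\br^k+O(\br^{k+1})$. Integration over $0\le s\le1$ gives
\begin{equation}\label{step}
\ell[e^{\phi\br^k}\br]=\ell[\br]+(k+1)(n+2-2k)\phi\br^k+O(\br^{k+1}).
\end{equation}
The coefficient vanishes only for $k=m+1$, and \eqref{MA} means $\ell=O(\br^{m+1})$.

(i) Any defining density has the form $e^{\phi\br^k}\br$ with $k=0$. If it satisfies \eqref{MA} and $k\le m$, then \eqref{step} forces $\phi=O(\br)$, so $k$ can be raised by one. The converse and the assertion on $\calO$ are the case $k=m+1$ of \eqref{step}.

(ii) If $\ell=O(\br^k)$ with $0\le k\le m$, then \eqref{step} shows that multiplying $\br$ by $\exp\bigl(-\ell/((k+1)(n+2-2k))\bigr)$ achieves $\ell=O(\br^{k+1})$. Starting from any smooth family of defining densities, these $m+1$ steps produce a smooth family $\br_t$ satisfying \eqref{MA}. By (i), replacing it with $e^{\phi\br_t^{m+1}}\br_t$ for a suitable $\phi$ gives the prescribed initial value.
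\end{proof}

From now on all defining densities satisfy \eqref{MA}.

\section{The GJMS operator and the total $Q$-curvature}
\subsection{The operator $P_{m+2}$}
For $\phi\in\calE(0)$, repeated use of \eqref{comm} gives
$$
\wt\Delta^{m+2}(\br\phi)=\br\wt\Delta^{m+2}\phi-\sum_{j=0}^{m+1}(n+2-4j)\,\wt\Delta^{m+1}\phi=\br\wt\Delta^{m+2}\phi.
$$
Thus $P_{m+2}f$ in \eqref{QP} does not depend on the extension $\wt f$. As in \cite{GJMS}, it can be read off from an approximately harmonic extension.

\begin{lem}\label{P-harm}
If $u\in\calE(2)$ satisfies $\wt\Delta u=\psi\br^{m+1}$, then
$$
P_{m+2}(u|_M)=2^{m+1}\{(m+1)!\}^2\,\psi|_M.
$$
\end{lem}
\begin{proof}
For $\psi\in\calE(-n-2)$, \eqref{comm} reads $\wt\Delta(\psi\br^j)=\bigl(2j(m+2-j)\psi+O(\br)\bigr)\br^{j-1}$. Apply this for $j=m+1,\dots,1$.
\end{proof}

\subsection{The total $Q$-curvature as a distributional integral}
The next formula is the only property of $\ol Q$ that we use. It shows in particular that $\ol Q$ does not depend on $\tau$.

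\begin{prop}\label{Q-delta}
We have
$$
\ol Q=(-1)^m2^{m-1}(m-1)!\int\d^{(m)}(\br)\,\vol.
$$
\end{prop}
\begin{proof}
For $0\le k\le m-1$, put
$$
u_k=\wt\Delta^{m-1-k}\log\tau,\qquad I_k=\int(\wt\Delta u_k)\,\d^{(k)}(\br)\,\vol.
$$
Then $I_0=-\ol Q$ by \eqref{residue}. The form $du_k$ is homogeneous of degree $2k+2-n$, so $\d^{(k)}(\br)\grad u_k\lrcorner\,\vol$ is dilation invariant. By \eqref{Euler},
$$
\dv\bigl(\d^{(k)}(\br)\grad u_k\bigr)=(Tu_k)\,\d^{(k+1)}(\br)-(\wt\Delta u_k)\,\d^{(k)}(\br),
$$
and Stokes' theorem yields $I_k=\int(Tu_k)\,\d^{(k+1)}(\br)\,\vol$. For $k<m-1$ we have $Tu_k=-2(m-1-k)\wt\Delta u_{k+1}$, so $I_k=-2(m-1-k)I_{k+1}$. Finally, $T\log\tau=1$ gives $I_{m-1}=\int\d^{(m)}(\br)\,\vol$.
\end{proof}

\begin{rem}
Although we do not need it, the relation to the Blaschke metric $g$ in \cite[Proposition 3.9]{M2} follows at once. By the definition of $g$, the Schur complement of the entry $2\br$ in \eqref{g-scale} is $-2\br g_{ij}$. Hence $\vol_g=(-2\r)^{-m-1}e^{\ell/2}\nu$. With $v(s)=\int_N\d(\r-s)e^{\ell/2}\nu$ and a small $s_0>0$, the volume of $\{\r<-\e^2/2\}$ is a constant plus $\int_{-s_0}^{-\e^2/2}(-2s)^{-m-1}v(s)\,ds$. The coefficient of $\log(1/\e)$ is therefore
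$$
L=\frac{v^{(m)}(0)}{(-2)^m\,m!}=\frac{1}{2^m\,m!}\int\d^{(m)}(\br)\,\vol=\frac{(-1)^m\,\ol Q}{2^{n-1}\,m!\,(m-1)!}.
$$
\end{rem}

\section{Variation formulas}
\subsection{The first variation formula}
Let $\br=\br_t$ be a smooth family of Fefferman defining densities of domains $\Omega_t$ with boundaries $M_t$. We suppress $t$ from $\wt g$, $\ell$, $\calO$ and $\vol$, and define
$$
Y=-\tfrac12\grad\dot\br,\qquad Z=\pa_t+Y.
$$
The field $Y$ is dilation invariant. By \eqref{Euler} we have $Y\br=-\frac12T\dot\br=-\dot\br$. This and \eqref{lin} say that
\begin{equation}\label{Z}
Z\br=0,\qquad \wt\Delta\dot\br=-Z\ell.
\end{equation}
Substituting $\ell=\log(1-\calO\br^{m+1})$, we get
\begin{equation}\label{Yl}
Y\ell=(m+1)\calO\dot\br\,\br^m+O(\br^{m+1}),\qquad \wt\Delta\dot\br=\frac{Z\calO}{1-\calO\br^{m+1}}\,\br^{m+1}.
\end{equation}

Both variation formulas come from the following transport identity.

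\begin{lem}\label{transport}
For $k\ge0$ and a smooth family $F=F_t\in\calE(2k-n)$,
$$
\frac{d}{dt}\int F\,\d^{(k)}(\br)\,\vol=\int\bigl(ZF-\tfrac12F\,Y\ell\bigr)\,\d^{(k)}(\br)\,\vol.
$$
\end{lem}
\begin{proof}
The Lie derivative along $Y$ of a top form on $\wh N$ is exact, so we may differentiate under the integral sign with $\pa_t+\calL_Y$ in place of $\pa_t$. By \eqref{Z}, this derivation annihilates $\d^{(k)}(\br)$ and multiplies $\vol=e^{\ell/2}\Psi$ by
$$
\tfrac12\dot\ell+\dv Y=\tfrac12(\dot\ell+\wt\Delta\dot\br)=-\tfrac12Y\ell.\qedhere
$$
\end{proof}

We take $k=m$ and $F=1$. Then \eqref{Yl} and \eqref{residue} give
$$
\frac{d}{dt}\int\d^{(m)}(\br)\,\vol=-\frac12\int(Y\ell)\,\d^{(m)}(\br)\,\vol=\frac{(-1)^{m+1}(m+1)!}{2}\int_{M_t}\calO\dot\br.
$$
Together with Proposition \ref{Q-delta}, this proves Theorem \ref{main} (i):

\begin{thm}\label{first}
For every smooth family $\br_t$ of Fefferman defining densities,
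$$
\frac{d}{dt}\ol Q_t=k_n\int_{M_t}\calO\dot\br,\qquad k_n=-2^{m-2}(m-1)!\,(m+1)!.
$$
\end{thm}

Here $\ol Q_t$ was computed with $\br_t$. Applying the theorem to $e^{t\phi\br^{m+1}}\br$, we see that $\ol Q$ depends only on the domain.

\subsection{The second variation formula}
Let $P_{m+2}$ be defined by $\br_0$. Lemma \ref{P-harm} and the second equation in \eqref{Yl} show that, at $t=0$,
\begin{equation}\label{O-var}
P_{m+2}(\dot\br|_M)=2^{m+1}\{(m+1)!\}^2\,Z\calO|_M.
\end{equation}
For the deformations in Theorem \ref{main} (ii), this is \cite[Proposition 4.4]{M2}.

\begin{thm}\label{general}
For every smooth family $\br_t$ of Fefferman defining densities,
$$
\frac{d^2}{dt^2}\Big|_{t=0}\ol Q_t=-\frac{1}{2n(n+2)}\int_M\dot\br\,P_{m+2}\dot\br+k_n\int_M\calO\,Z\dot\br,
$$
where $Z\dot\br=\ddot\br-\frac12\langle d\dot\br,d\dot\br\rangle$.
\end{thm}
\begin{proof}
By Theorem \ref{first} and \eqref{residue}, the first derivative is $k_n\int\calO\dot\br\,\d(\br)\,\vol$. We apply Lemma \ref{transport} with $k=0$ and $F=\calO\dot\br$. Since $m\ge1$, the function $Y\ell$ vanishes on $M$ by \eqref{Yl}. Thus the second derivative is
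$$
k_n\int_M\bigl(\dot\br\,Z\calO+\calO\,Z\dot\br\bigr).
$$
Now insert \eqref{O-var}, noting that $k_n/\bigl(2^{m+1}\{(m+1)!\}^2\bigr)=-1/(2n(n+2))$.
\end{proof}

It remains to see that the last term vanishes for the deformations considered in \cite{M2}. Fix a Fefferman defining density $\br$ of $\Omega$, not necessarily strict, and $f\in\calE[2]$. By \eqref{comm},
\begin{equation}\label{a}
\wt\Delta(a\br)=-(n+2)a+O(\br)\qquad\text{for }a\in\calE(0),
\end{equation}
so $f$ has an extension $\wt f\in\calE(2)$ with $\wt\Delta\wt f=O(\br)$. The time independent field $X=\grad\wt f$ is dilation invariant and hence projects to $N$. Its flow moves $M$ through strictly convex hypersurfaces $M_t=\pa\Omega_t$.

\begin{thm}\label{second}
For this deformation,
$$
\frac{d^2}{dt^2}\Big|_{t=0}\ol Q_t=-\frac{2}{n(n+2)}\int_MfP_{m+2}f.
$$
\end{thm}
\begin{proof}
Choose Fefferman defining densities $\br_t$ of $\Omega_t$ with $\br_0=\br$ by Proposition \ref{Feff}. As the flow of $X$ carries $\{\br=0\}$ to $\{\br_t=0\}$, there is a smooth family $a_t\in\calE(0)$ such that
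\begin{equation}\label{flow}
\dot\br_t+X\br_t=a_t\br_t.
\end{equation}
At $t=0$ we have $X\br=T\wt f=2\wt f$, so $\dot\br+2\wt f=a_0\br$. Both $\wt\Delta\dot\br$ and $\wt\Delta\wt f$ vanish on $M$, the former by \eqref{Yl}. Hence $a_0|_M=0$ by \eqref{a}. It follows that $\dot\br=-2\wt f+O(\br^2)$, and so $Y=X$ on $M$ at $t=0$. Differentiating \eqref{flow} at $t=0$, we now obtain
$$
Z\dot\br=\ddot\br+X\dot\br=\dot a\br+a_0\dot\br=0\qquad\text{on }M.
$$
Since $\dot\br|_M=-2f$, Theorem \ref{general} gives the formula.
\end{proof}

This completes the proof of Theorem \ref{main} with the constants \eqref{const}.

In \cite[Proposition 3.5]{M2}, the operator $P_{m+2}$ is shown to be the same for all strict Fefferman defining densities. Equation \eqref{O-var} gives more.

\begin{cor}\label{indep}
The operator $P_{m+2}$ is the same for all Fefferman defining densities of $\Omega$.
\end{cor}
\begin{proof}
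Let $\br'=e^{\phi\br^{m+1}}\br$ be a second one. Given $f\in\calE[2]$, take $\br_t$ as in the last proof and put $\br_t'=e^{\phi\br_t^{m+1}}\br_t$. Since $\br_t'-\br_t=O(\br_t^3)$, the two families have the same $\wt g$, $\dot\br$ and $d\dot\br$ on $M$ at $t=0$, and hence the same $Z$. By \eqref{Z}, $Z$ is tangent to the hypersurface $\{\br_t=0\}\subset\R\times\wt N$, on which $\calO'=\calO$ by Proposition \ref{Feff}. Thus $Z'\calO'=Z\calO$ on $M$, and \eqref{O-var} gives $P'_{m+2}f=P_{m+2}f$.
\end{proof}

We close with the example of the sphere $S^n\subset\R\mathbb{P}^{n+1}$, where the explicit constants settle the sign of the second variation. Here $2\br=-(x^0)^2+(x^1)^2+\cdots+(x^{n+1})^2$ solves \eqref{MA} with $\calO=0$, and $P_{m+2}$ is the usual GJMS operator of the round metric. By the product formula recalled in \cite[\S4.2]{M2}, it acts on spherical harmonics of degree $k$ as multiplication by
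$$
\prod_{j=1}^{m+2}(k+m-j)(k+m+j-1),
$$
which is zero for $k\le2$ and positive for $k\ge3$. Theorem \ref{general} therefore shows that the second variation of $\ol Q$ at the sphere is nonpositive for every deformation. It vanishes exactly when $\dot\br|_{S^n}$ is a sum of spherical harmonics of degree at most $2$.

\end{document}
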